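\documentclass[12pt,english]{smfart}

\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\gal}{\mathcal{G}_{\Qp}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\Dpp}{D_\infty^{++}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\smat}[1]{\left( \begin{smallmatrix} #1 \end{smallmatrix} \right)}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

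\title[Galois representations and the Borel subgroup]{Galois representations and cuspidal representations of the Borel subgroup of $\operatorname{GL}_2(\mathbf{Q}_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F70, 11F80, 11S25, 22E50}
\keywords{$p$-adic Langlands correspondence, Borel subgroup, $(\varphi,\Gamma)$-modules, finite presentation}

\NumberTheoremsIn{subsection}

\begin{document}

\begin{abstract}
Berger proved that if $W$ is an absolutely irreducible mod $p$ representation of $\operatorname{Gal}(\overline{\mathbf{Q}}_p/\mathbf{Q}_p)$ of dimension at least $2$, then Colmez' representation $\Omega(W)$ of the Borel subgroup of $\operatorname{GL}_2(\mathbf{Q}_p)$ is the quotient of the compact induction of a character by one relation. We prove this for every $W$, every inducing character and all artinian coefficients, and over a field we find the least possible length of the relation. We also determine the essential image of Colmez' construction, show that it preserves all $\operatorname{Ext}$ groups, and classify the irreducible representations of the Borel subgroup without assuming a central character. Over a proper finite extension of $\mathbf{Q}_p$, the finitely presented irreducible representations are only the obvious ones.
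\end{abstract}

\begin{altabstract}
Nous montrons que la repr\'esentation du sous-groupe de Borel de $\operatorname{GL}_2(\mathbf{Q}_p)$ attach\'ee par Colmez \`a une repr\'esentation galoisienne de torsion quelconque est le quotient de l'induite compacte d'un caract\`ere par une seule relation. Nous d\'eterminons l'image essentielle de cette construction et montrons qu'elle respecte tous les groupes $\operatorname{Ext}$.
\end{altabstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $\B$ be the upper triangular Borel subgroup of $\GL_2(\Qp)$ and let $\gal$ be the absolute Galois group of $\Qp$. A construction of Colmez \cite{CPG,CGL} attaches to every mod $p$ representation $W$ of $\gal$ a smooth representation $\Omega(W)=(\varprojlim_\psi \dfont^\sharp(W))^*$ of $\B$. The main theorem of Berger's article \cite{Ber} describes $\Omega(W)$ when $W$ is absolutely irreducible of dimension $n\geq 2$. It is the quotient of the compact induction of a particular character by the translates of one function on the tree, supported in levels $0$ and $n$. Berger and Vienney \cite{BV,Vie} later showed that every infinite dimensional irreducible representation of $\B$ with a central character comes from an irreducible $W$.

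Berger's proof uses the list of the irreducible $W$, and it concludes by comparing two irreducible representations of $\B$. In this article we prove his theorem with no hypothesis on $W$, by a different method. The same method turns the classification of Berger and Vienney into an equivalence of categories which preserves extension groups in all degrees.

Here are the precise statements. We have $\B=P\times Z$, where $Z$ is the center and $P=\smat{1&\Qp\\0&\Qp^\times}$, so a representation of $\B$ with a given central character is the same as a representation of $P$. Let $N=\smat{1&\Qp\\0&1}$, let $K=P\cap\GL_2(\Zp)$ and let $N_0=N\cap K$. Let $A$ be a commutative noetherian ring in which $p$ is nilpotent. To an \'etale $(\phi,\Gamma)$-module $D$ over $A\dpar{X}$, finitely generated but not necessarily projective, we attach in \S\ref{constr} a smooth representation $\Pi(D)$ of $P$. If $A$ is finite, then Fontaine's functor $W\mapsto\dfont(W)$ identifies the finite $A$-linear representations of $\gal$ with these modules \cite{Fon}. If $A$ is a finite field, then $\Omega(W)|_P\simeq\Pi(\dfont(W^*(1)))$. Our first result is theorem \ref{onerel}.

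\begin{enonce*}{Theorem A}
Let $A$ be local and artinian. For every $(\phi,\Gamma)$-module $D$ and every smooth character $\sigma:K/N_0\to A^\times$, there exists $f\in\ind_K^P\sigma$ such that
\[ \Pi(D)\simeq(\ind_K^P\sigma)/A[P]\cdot f. \]
If $A$ is a field and $\dim D=n\geq1$, then one can take $f$ supported in $n+1$ consecutive levels. This is optimal: $\Pi(D)$ is not the quotient of $\ind_K^P\sigma$ by the translates of any family of functions each supported in $n$ consecutive levels.
\end{enonce*}

Over a field, $f$ is the minimal polynomial of $\phi$ on a suitable vector. We do not give a closed formula for this vector in general. For absolutely irreducible $W$ there is an obvious choice, and it yields Berger's relation (\S\ref{relation}).

We say that a smooth representation $\pi$ of $P$ is \emph{cuspidal} if its Jacquet module $\pi_N$ vanishes in the derived sense (\S\ref{twisted}). The next result combines theorem \ref{artin} with corollaries \ref{equiv} and \ref{extgal}.

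\begin{enonce*}{Theorem B}
Let $A$ be local and artinian.
\begin{enumerate}
\item The functor $\Pi$ is an equivalence from the category of $(\phi,\Gamma)$-modules to that of finitely generated cuspidal representations of $P$.
\item A finitely generated smooth representation $\pi$ of $P$ has finite length if and only if $\pi_N$ has finite length over $A$. In this case there is a map $\Pi(D)\to\pi$, for some $D$, whose kernel and cokernel have finite length over $A$.
\item If $A$ is finite, then for all finite representations $W$ and $W'$ of $\gal$ and all $i\geq0$,
\[ \Ext^i_{\gal}(W,W')\xrightarrow{\ \sim\ }\Ext^i_P(\Pi(\dfont(W)),\Pi(\dfont(W'))). \]
\end{enumerate}
\end{enonce*}

The $\Ext$ groups are taken in the categories of all smooth $A$-linear representations. There is also a version in families, which covers the coefficient rings of the Emerton--Gee stacks \cite{EG} (corollary \ref{ff} and theorems \ref{ext} and \ref{family}).

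\begin{enonce*}{Theorem C}
For every $A$, the functor $\Pi$ is exact and fully faithful. If $D$ is projective, then $\Ext^i_P(\Pi(D),\Pi(D'))$ is computed by the Herr complex of $\Hom(D,D')$. If $A$ is finitely generated over an artinian ring, then the essential image of $\Pi$ consists of the cuspidal $\pi$ such that $H^1(N_0,\pi)=0$ and such that $\pi^{N_0}$ lies in a finitely generated $A[N]$-submodule of $\pi$.
\end{enonce*}

Berger proved in \cite{Ber12} that irreducible smooth $\overline{\mathbf{F}}_p$-representations of $\GL_2(\Qp)$ have a central character. We obtain the analogue for $\B$ (theorem \ref{irred}), which removes this hypothesis from the classification of \cite{BV}.

\begin{enonce*}{Theorem D}
Let $E$ be any field of characteristic $p$ and let $\pi$ be an irreducible smooth $E$-linear representation of $\B$. The image $E'$ of $E[Z]$ in $\End(\pi)$ is a finite extension of $E$. Either $\pi$ is finite dimensional, or $\pi|_P\simeq\Pi(D)/\Pi(D)^N$ for a unique irreducible $(\phi,\Gamma)$-module $D$ over $E'\dpar{X}$.
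\end{enonce*}

One would like to replace $\Qp$ by a finite extension $F$, and a candidate for an analogue of $\Omega(W)$ is studied in \cite{BHH}. Our last result (theorem \ref{otherF}) shows that Berger's theorem has no such extension, even if one allows finitely many generators and relations. Let $P_F=\smat{1&F\\0&F^\times}$.

\begin{enonce*}{Theorem E}
If $F\neq\Qp$ and $E$ is a finite field of characteristic $p$, then every infinite dimensional, finitely presented, irreducible smooth $E$-linear representation of $P_F$ is isomorphic to $C_c^\infty(F,E)\otimes\rho$ for an irreducible representation $\rho$ of $F^\times$.
\end{enonce*}

The closest earlier result is the theorem of Schraen \cite{Sch} and Wu \cite{Wu} that supersingular representations of $\GL_2(F)$ are not finitely presented if $F\neq\Qp$.

Several ideas below come from elsewhere. The description of $\Omega(W)$ as a quotient of a perfected $(\phi,\Gamma)$-module is due to Colmez, and so is, in dual form and for finite $A$, the description of its subrepresentations \cite{CPG}. Colmez' constructions are extended to noetherian coefficients in \S4 of \cite{DEG}. Functors going back to $(\phi,\Gamma)$-modules appear in \cite{CGL,Eme,SV,BV}. The mechanism of lemma \ref{vanish} is familiar from the Riemann--Hilbert correspondences of \cite{BL,Man}. Factorizations of twisted polynomials like the one in proposition \ref{surj} are used, following Kedlaya, in \S2 of \cite{BV}. The first half of the proof of theorem E adapts arguments of Emerton \cite{Eme} and Schraen.

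\section{From $(\phi,\Gamma)$-modules to representations}

In this chapter, we construct $\Pi(D)$ and compute morphisms and extensions between these representations. The ring $A$ is commutative and noetherian, and $p^aA=0$ for some $a\geq1$. All representations are smooth and $A$-linear, and $p=2$ is allowed.

\Subsection{Twisted polynomials}\label{twisted}

Write $[b]=\smat{1&b\\0&1}$ and $t_u=\smat{1&0\\0&u^{-1}}$, so that $t_u[b]t_u^{-1}=[ub]$. Let $\phi=t_p$ and $\Gamma=\{t_u:u\in\Zp^\times\}$, so that $K=N_0\Gamma$. Let $\Delta$ be the torsion subgroup of $\Gamma$ and let $\gamma$ be a topological generator of a complement of $\Delta$.

For $k\geq0$, let $X_k=[p^{-k}]-1$ and $\Lambda_k=A\dcroc{p^{-k}\Zp}=A\dcroc{X_k}$. We set
\[ X=X_0,\qquad\Lambda=\Lambda_0,\qquad\EE=\Lambda[1/X],\qquad R=\bigcup_k\Lambda_k,\qquad S=R[\phi^{\pm1}], \]
where $\phi$ and $\Gamma$ act on $R$ by conjugation and where $\phi r=\phi(r)\phi$ in $S$. The ring $R$ is free over $\Lambda$, with a basis containing $1$. Let $J=\bigcup_kX_kR$ be its augmentation ideal.

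Let $Y=X^{p^{a-1}}$. Since $\phi(X)\equiv X^p\bmod p$, we have $\phi(Y)=Y^p$. We can therefore define $Y^s$ for $s\in\ZZ[1/p]$ by $Y^{j/p^k}=\phi^{-k}(Y^j)$. We call a module \emph{torsion} if each of its elements is killed by a power of $Y$.

\begin{lemm}\label{ideal}
The smooth representations of $N$ are the torsion $R$-modules, and $J=\bigcup_{s>0}Y^sR$. In particular, $J$ is flat over $R$ and $J=J^2$.
\end{lemm}

\begin{proof}
The element $Y$ is a multiple of $X$. Conversely, $\phi^m(X)=[p^m]-1$ is a multiple of $Y$ for $m\gg0$, because $1+X$ has $p$-power order in $(\ZZ/p^a)[X]/(Y)$. The lemma follows by applying powers of $\phi$ to these two facts.
\end{proof}

A representation $\pi$ of $P$ is thus a torsion $S$-module with a compatible smooth action of $\Gamma$. It is finitely generated if and only if it is so over $S$. We have $\pi_N=\pi/J\pi$. We say that $\pi$ is \emph{cuspidal} if $\Tor_i^R(A,\pi)=0$ for all $i\geq0$, which means that $J\otimes_R\pi\to\pi$ is bijective.

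If $\tau$ is a representation of $K$, then $\ind_K^P\tau=S\otimes_\Lambda\tau$. The summand $\phi^{-\delta}R\otimes\tau$ is its \emph{level} $\delta$, as in \S1.2 of \cite{Ber}. If $\sigma$ is a character of $K/N_0$, then $\ind_K^P\sigma=S/SX$, and we write $\mathbf{1}_\sigma$ for the class of $1$.

\begin{rema}\label{killed}
A subset of an $S$-module which is stable under $\phi$ and killed by some $Y^c$ is killed by $J$. Indeed, $Y^c\phi^k(x)=0$ implies that $Y^{c/p^k}x=0$.
\end{rema}

\Subsection{The representation $\Pi(D)$}\label{constr}

A \emph{$\phi$-module} is a finitely generated $\EE$-module $D$ with a semilinear map $\phi$ whose linearization $\phi^*D\to D$ is bijective. A \emph{lattice} is a finitely generated $\Lambda$-submodule $L$ such that $L[1/Y]=D$. The $Y^nL$ define the topology of $D$. We identify $\phi^*L$ with the lattice $\Lambda\phi(L)$. A \emph{$(\phi,\Gamma)$-module} is a $\phi$-module with a continuous semilinear action of $\Gamma$ commuting with $\phi$. It has a $\Gamma$-stable lattice, since $\Gamma$ is compact.

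A lattice $L$ is \emph{small} if $\phi^*L\subset YL$, and a lattice $M$ is \emph{large} if $M\subset Y\phi^*M$. Multiplying any lattice by $Y^j$ or by $Y^{-j}$ with $j\gg0$ makes it small or large. Choose $L\subset M$ with $L$ small and $M$ large, both stable under $\Gamma$ if $D$ is a $(\phi,\Gamma)$-module.

The map $\phi$ is bijective on $D_\infty=R\otimes_\Lambda D$, and $\phi^{-k}(D)=\Lambda_k\otimes_\Lambda D$. We define
\[ \Dpp=\{x\in D_\infty:\phi^n(x)\to0\text{ in $D$ as }n\to+\infty\}\quad\text{and}\quad\Pi(D)=D_\infty/\Dpp. \]
For $k\in\ZZ$, let $L_k=\phi^k(RL)$ and $M_k=\phi^k(RM)$. We have $L_{k+1}\subset Y^{p^k}L_k$ and $M_k\subset Y^{p^k}M_{k+1}$, and therefore
\begin{equation}\label{bounds}
D_\infty=\bigcup_kM_k,\qquad\Dpp=\bigcup_kL_k=\bigcup_{k\geq0}\phi^{-k}(L),\qquad RL\subset\Dpp\subset RM.
\end{equation}
The last inclusion holds because $L_k\subset M_k\subset M_0$ if $k\leq0$. It shows that $D^{++}=D\cap\Dpp$ is a lattice. Note that $\Pi(D)=\varinjlim_\phi D/D^{++}$ is a torsion $S$-module on which $Y$ is surjective. If $D$ is a $(\phi,\Gamma)$-module, then $\Pi(D)$ is a smooth representation of $P$.

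\begin{lemm}\label{exact}
The functor $\Pi$ is exact and faithful, and $\Pi(D)$ is cuspidal.
\end{lemm}

\begin{proof}
A small lattice of $D$ induces small lattices in sub-$\phi$-modules and in quotients, which gives exactness. If $D\neq0$, then $D\neq D^{++}$, so $\Pi(D)\neq0$. Finally, $\Dpp$ has no $Y$-torsion and $L_{k+1}\subset JL_k$, so that $J\otimes_R\Dpp=\Dpp$. We also have $J\otimes_RD_\infty=D_\infty$, and $J$ is flat.
\end{proof}

The first two formulas of \eqref{bounds} give exact sequences of $S$-modules
\begin{equation}\label{teleM}
0\to\bigoplus_kM_k\to\bigoplus_kM_k\to D_\infty\to0,
\end{equation}
\begin{equation}\label{teleL}
0\to\bigoplus_kL_{k+1}\to\bigoplus_kL_k\to\Dpp\to0.
\end{equation}
In both, an element $x$ of the $k$-th summand on the left is sent to the difference of its copies in the $k$-th and $(k+1)$-th summands. We have $\bigoplus_kM_k=S\otimes_\Lambda M$, and likewise for $L$. Dividing \eqref{teleM} by \eqref{teleL} gives the following.

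\begin{prop}\label{resol}
If $D$ is a $(\phi,\Gamma)$-module, then there is an exact sequence
\[ 0\to\ind_K^P(M/\phi^*L)\to\ind_K^P(M/L)\to\Pi(D)\to0. \]
In particular, $\Pi(D)$ is finitely presented.
\end{prop}

\begin{prop}[Colmez]\label{compare}
If $A$ is a finite field, then $\Omega(W)|_P\simeq\Pi(\dfont(W^*(1)))$.
\end{prop}

\begin{proof}
Let $D=\dfont(W^*(1))$. We use two results of chapters I and II of \cite{CPG}. First, the residue pairing $\{\cdot,\cdot\}$ puts $D$ and $\dfont(W)$ in topological duality; it is invariant under $K$, and $\{\phi x,y\}=\{x,\psi y\}$. Second, $\dfont^\sharp(W)$ is the largest lattice that $\psi$ maps onto itself. Its orthogonal is then the smallest lattice of $D$ equal to its preimage under $\phi$, which is $D^{++}$. Hence $(x,(y_i)_{i\geq0})\mapsto\{\phi^kx,y_k\}$, for $k\gg0$, identifies $\Pi(D)$ with the continuous dual of $\varprojlim_\psi\dfont^\sharp(W)$. This pairing is invariant under the action of $P$ given in \S2.2 of \cite{Ber}.
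\end{proof}

\Subsection{Morphisms and extensions}\label{morph}

\begin{lemm}\label{vanish}
If $D$ and $D'$ are $\phi$-modules and $\pi$ is a torsion $S$-module, then for all $i\geq0$,
\[ \Ext^i_S(D_\infty,D'^{++}_\infty)=0\quad\text{and}\quad\Ext^i_S(\Dpp,\pi)=0. \]
\end{lemm}

\begin{proof}
We identify $S\otimes_\Lambda\phi^*M$ with $S\otimes_\Lambda M$ by $s\otimes\phi(x)\mapsto s\phi\otimes x$. The first map of \eqref{teleM} is then $1-\beta$, where $\beta$ is induced by the inclusion $M\to\phi^*M$. Choose a resolution $F_\bullet$ of $M$ by free $\Lambda$-modules of finite rank, and lift this inclusion to a map of complexes $F_\bullet\to\phi^*F_\bullet$. The cone of the resulting endomorphism $1-\beta$ of $S\otimes_\Lambda F_\bullet$ is a free resolution of $D_\infty$.

It is thus enough to show that $1-\beta$ is bijective on each $\Hom_S(S\otimes F_j,D'^{++}_\infty)=(D'^{++}_\infty)^r$. There $\beta$ acts by $x\mapsto b\phi(x)$, for some matrix $b$ with entries in $\Lambda$. Let $L'$ be a small lattice of $D'$. The finitely generated $\Lambda$-module $\phi^{-k}(L')^r$ is stable under $\beta$, and $\beta^{k+n}$ maps it into $(Y^nL')^r$. Hence $\sum_n\beta^n$ converges on it to an inverse of $1-\beta$. We conclude by taking the union over $k$.

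For the second assertion, we argue in the same way with \eqref{teleL}. The inclusion $\phi^*L\to L$ is divisible by $Y$, so its lift can be chosen divisible by $Y$. We have to show that $1-\alpha$ is bijective on $\pi^r$, where $\alpha(x)=\phi^{-1}(cx)$ and $c$ has entries in $Y\Lambda$. This holds because
\[ \alpha^n(x)=\phi^{-n}\bigl(\phi^{n-1}(c)\cdots\phi(c)\,c\,x\bigr) \]
vanishes for $n\gg0$.
\end{proof}

\begin{coro}\label{ff}
The functor $\Pi$ is fully faithful, both from $\phi$-modules to $S$-modules and from $(\phi,\Gamma)$-modules to representations of $P$. If a representation of $P$ is isomorphic to $\Pi(D)$ as an $S$-module, for a $\phi$-module $D$, then the isomorphism is $P$-equivariant for a unique structure of $(\phi,\Gamma)$-module on $D$.
\end{coro}

\begin{proof}
By lemma \ref{vanish}, we have
\[ \Hom_S(\Pi(D),\Pi(D'))=\Hom_S(D_\infty,\Pi(D'))=\Hom_S(D_\infty,D'_\infty). \]
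An element of the last group maps $D$ into $\phi^{-k}(D')$ for some $k$. It therefore maps $D=\EE\phi^k(D)$ into $D'$. This proves the claim for $\phi$-modules.

Applying this to $g^*D$ for $g\in\Gamma$, we see that a $g$-semilinear automorphism of $\Pi(D)$ commuting with $\phi$ lifts uniquely to $D$. It remains to check that a smooth action of $\Gamma$ lifts to a continuous one. The lattices $Y^nD^{++}$ are stable under $\Gamma$. If $y\in D$ and $g$ is close to $1$, then $g(y)-y\in D^{++}$ and $(g(Y^n)-Y^n)y\in Y^nD^{++}$. So $g$ fixes $Y^ny$ modulo $Y^nD^{++}$, and $\Gamma$ acts smoothly on each $D/Y^nD^{++}$.
\end{proof}

Let $\Gamma^\circ=\Delta\times\gamma^\ZZ$, seen as a discrete group, and let $T=S\rtimes\Gamma^\circ$ be the twisted group ring.

\begin{lemm}\label{discrete}
If $\pi$ and $\pi'$ are representations of $P$, then $\Ext^i_P(\pi,\pi')=\Ext^i_T(\pi,\pi')$ for all $i\geq0$.
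\end{lemm}

\begin{proof}
For $i=0$, this holds because $\Gamma^\circ$ is dense in $\Gamma$. It is then enough to show that $\Ext^i_T(\pi,I)=0$ if $i>0$ and $I$ is an injective smooth representation. Let $\gamma_m=\gamma^{p^m}$ and let $K_m$ be the closure of $N_0\gamma_m^\ZZ$. Every $\pi$ is a quotient of a direct sum of representations $\ind_{K_m}^PA$. By dimension shifting, we may assume that $\pi=\ind_{K_m}^PA$.

This module is induced from the subring $\Lambda\rtimes\gamma_m^\ZZ$, over which $T$ is free. So there is a spectral sequence from $H^i(\gamma_m^\ZZ,\Ext^j_\Lambda(A,I))$ to $\Ext_T^{i+j}(\pi,I)$. The restriction of $I$ to $K_m$ is injective, hence a direct summand of $C^\infty(K_m,I)$. The difference operator is surjective on the locally constant functions from $\Zp$ to any $\ZZ/p^a$-module. Therefore $X$ is surjective on $C^\infty(K_m,I)$ and $\gamma_m-1$ is surjective on its kernel. This gives the vanishing.
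\end{proof}

Let $H^i(D)$ be the cohomology of the Herr complex of $D$, which is the Koszul complex of $\phi-1$ and $\gamma-1$ on $D^\Delta$. Herr's theorem \cite{Her} gives functorial isomorphisms $H^i(\dfont(W))\simeq H^i(\gal,W)$ for finite $W$.

\begin{theo}\label{ext}
If $D$ and $D'$ are $(\phi,\Gamma)$-modules and $D$ is projective over $\EE$, then there are functorial isomorphisms $\Ext^i_P(\Pi(D),\Pi(D'))\simeq H^i(\Hom_\EE(D,D'))$ for all $i\geq0$.
\end{theo}

\begin{proof}
By the Hochschild--Serre spectral sequence, lemma \ref{vanish} also holds with $T$ in place of $S$. With lemma \ref{discrete}, this gives
\[ \Ext^i_P(\Pi(D),\Pi(D'))=\Ext^i_T(D_\infty,\Pi(D'))=\Ext^i_T(D_\infty,D'_\infty). \]
Let $C=\Hom_\EE(D,D')$. Since $D_\infty$ is projective over $R[1/Y]$, the group $\Ext^j_R(D_\infty,D'_\infty)$ is $C_\infty$ for $j=0$ and is zero for $j>0$. The group above is therefore $H^i(\phi^\ZZ\times\Gamma^\circ,C_\infty)$.

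The group $\Delta$ acts faithfully on $\Fp\dpar{X}$, so $(\ZZ/p^a)\dpar{X}$ contains an element of trace $1$. Hence $C_\infty$ is cohomologically trivial for $\Delta$, and we are left with the Koszul complex of $\phi-1$ and $\gamma-1$ on $C_\infty^\Delta=\varinjlim_\phi C^\Delta$. Its cohomology is $\varinjlim_\phi H^i(C)=H^i(C)$, because $\phi$ acts trivially on $H^i(C)$.
\end{proof}

\begin{coro}\label{extgal}
If $A$ is finite, then the natural map
\[ \Ext^i_{\gal}(W,W')\to\Ext^i_P(\Pi(\dfont(W)),\Pi(\dfont(W'))) \]
is bijective for all finite $W$ and $W'$ and all $i\geq0$.
\end{coro}

\begin{proof}
The functor $\Pi\circ\dfont$ extends by direct limits to an exact functor on all smooth representations of $\gal$. This defines the maps, compatibly with long exact sequences. They are bijective for $i=0$ by corollary \ref{ff}.

Suppose that $W$ is free over $A$. Both sides are $\delta$-functors of $W'$ which are isomorphic, degree by degree, to $H^i(\gal,\Hom_A(W,W'))$. They are thus effaceable, hence universal, and the map is bijective.

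In general, choose an exact sequence $0\to W_1\to W_0\to W\to0$ with $W_0$ finite and free over $A$, and use induction on $i$. The five lemma first gives injectivity in degree $i$ for all $W$. Injectivity for $W_1$ then gives surjectivity for $W$.
\end{proof}

\section{From representations to $(\phi,\Gamma)$-modules}

In this chapter, we determine the essential image of $\Pi$, first for artinian coefficients and then in families. We deduce the classification of the irreducible representations of $\B$.

\Subsection{Artinian coefficients}\label{artinian}

In this paragraph, $A$ is local and artinian, with maximal ideal $\mm$ and residue field $E$. The ring $\EE$ is then local and artinian, and $\phi^*$ preserves the length of $\EE$-modules. It follows that every $\phi$-stable $\EE$-submodule of a $\phi$-module is a $\phi$-module.

\begin{lemm}\label{sub}
If $\Sigma$ is an $S$-submodule of $\Pi(D)$, then there is a sub-$\phi$-module $D'$ of $D$ such that $\Pi(D')\subset\Sigma$ and such that $\Sigma/\Pi(D')$ is killed by $J$ and has finite length over $A$. If $D$ is a $(\phi,\Gamma)$-module and $\Sigma$ is stable under $\Gamma$, then so is $D'$.
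\end{lemm}

\begin{proof}
Let $\Sigma_0$ be the preimage of $\Sigma$ in $D$ and let $D'$ be the largest $\EE$-submodule of $\Sigma_0$. It is stable under $\phi$, since $Y^{-pn}\phi(x)=\phi(Y^{-n}x)$, and it is stable under $\Gamma$ if $\Sigma$ is. We have $\Pi(D')\subset\Sigma$. Replacing $D$ by $D/D'$, we may assume that $\bigcap_nY^n\Sigma_0=0$.

The submodules $L\cap Y^n\Sigma_0$ of $L$ decrease and have zero intersection. Since $\Lambda$ is a complete noetherian local ring and $L/YL$ has finite length, Chevalley's lemma gives an $n\geq1$ such that $L\cap Y^n\Sigma_0\subset YL$. If $x\in\Sigma_0$ and $Y^mx\in L$ with $m\geq n$, then $Y^{m-1}x\in L$. Hence $\Sigma_0\subset Y^{-n}L$.

The $A$-module $\Sigma_0/D^{++}$ thus has finite length. The map $\phi$ is injective on it, hence bijective, so it is equal to $\Sigma$. It is killed by $J$ by remark \ref{killed}.
\end{proof}

\begin{coro}\label{length}
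The $S$-module $\Pi(D)$ has finite length, and $\Pi(D)^N$ has finite length over $A$.
\end{coro}

\begin{proof}
The second claim is the lemma for $\Sigma=\Pi(D)^N$. For the first, we may assume that $D$ is an irreducible $\phi$-module. Every proper submodule then lies in $\Pi(D)^N$.
\end{proof}

\begin{prop}\label{surj}
If $\pi$ is a finitely generated torsion $S$-module and $\pi=J\pi$, then there is a $\phi$-module $D$ and a surjection $\Pi(D)\to\pi$ whose kernel is killed by $J$ and has finite length over $A$.
\end{prop}

\begin{proof}
Let $v$ be a column of generators of $\pi$. For some $s\geq1$, its entries are linear combinations, with coefficients in $J$, of the entries of the $\phi^i(v)$ with $|i|\leq s$. Let $\Phi=\phi^s$ and let $w$ be the column made of $v,\phi(v),\dots,\phi^{s-1}(v)$. We then have
\[ w=b_-\Phi^{-1}(w)+b_0w+b_+\Phi(w) \]
for three matrices with entries in $J$. After replacing $w$ by $\phi^k(w)$ with $k\gg0$, these entries lie in $Y\Lambda$. After multiplying by $(1-b_0)^{-1}$, we may assume that $b_0=0$.

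We now remove the term in $\Phi^{-1}$. The map $c\mapsto b_-+b_+\Phi(c)c$ is a contraction on the matrices with entries in $Y\Lambda$. Let $c$ be its fixed point and let $u=1-b_+\Phi(c)$, so that $uc=b_-$. If $w'=w-c\Phi^{-1}(w)$, then
\[ b_+\Phi(w')=w-b_-\Phi^{-1}(w)-b_+\Phi(c)w=uw'. \]
The operator $c\Phi^{-1}$ is locally nilpotent, as in the proof of lemma \ref{vanish}. So $w$ is the finite sum of the $(c\Phi^{-1})^n(w')$, and $w'$ generates $\pi$.

We have $w'=b\Phi(w')$, where $b=u^{-1}b_+$ has entries in $Y\Lambda$. This remains true if we replace $b$ by $b+Y^n$ with $n\gg0$. The determinant of $b+Y^n$ is nonzero in $E\dpar{X}$ for all but finitely many $n$, so we may assume that $b$ is invertible over $\EE$.

Let $D$ be the free $\phi$-module whose basis $e$ is made of columns $e',\phi(e'),\dots,\phi^{s-1}(e')$, with $\phi^s(e')=b^{-1}e'$. Let $w''$ be the column made of $w',\phi(w'),\dots,\phi^{s-1}(w')$. There is a matrix $b'$ with entries in $\Lambda$ such that $e=b'\phi(e)$ and $w''=b'\phi(w'')$. The free $R$-modules with bases $\phi^k(e)$ increase with $k$, and their union is $D_\infty$ because $Y$ divides $b$. Hence $\phi^k(e)\mapsto\phi^k(w'')$ defines an $S$-linear surjection $D_\infty\to\pi$. It factors through $\Pi(D)$ by lemma \ref{vanish}. We finish by applying lemma \ref{sub} to the kernel and replacing $D$ by $D/D'$.
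\end{proof}

If $\pi$ is a representation of $P$, then $\phi$ and $\Gamma$ act diagonally on the $R$-module $J\otimes_R\pi$. This is again a smooth representation, because $g(X_k\otimes x)=X_k\otimes(g(X_k)/X_k)g(x)$ for $g\in\Gamma$.

\begin{theo}\label{artin}
A finitely generated representation $\pi$ of $P$ has finite length if and only if $\pi_N$ has finite length over $A$. In this case, $J\otimes_R\pi\simeq\Pi(D)$ for a unique $(\phi,\Gamma)$-module $D$, and the kernel and cokernel of $\Pi(D)\to\pi$ are killed by $J$ and have finite length over $A$.
\end{theo}

\begin{proof}
The irreducible smooth representations of $\Qp^\times$ are finite dimensional over $E$, by the Nullstellensatz. So if $\pi$ has finite length, then $\pi_N$ has finite length over $A$.

Conversely, suppose that $V=\pi_N$ has finite length over $A$. The $S$-module $R\otimes_AV$, with the diagonal action of $\phi$, is finitely presented: it is the quotient of $S\otimes_AV$ by the elements $\phi\otimes x-1\otimes\phi(x)$. Its submodule $J\otimes_AV$ is generated by $Y\otimes V$. Hence $V$ is finitely presented over $S$, and $J\pi$ is finitely generated.

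Since $J=J^2$, proposition \ref{surj} applies to $J\pi$. It gives an exact sequence of $S$-modules
\[ 0\to V'\to\Pi(D)\to\pi\to V\to0, \]
where $V'$ is killed by $J$ and has finite length over $A$. By corollary \ref{length}, $\pi$ has finite length. The functor $J\otimes_R-$ is exact and vanishes on modules killed by $J$, so it turns this sequence into an isomorphism $\Pi(D)\simeq J\otimes_R\pi$. Corollary \ref{ff} provides the action of $\Gamma$ on $D$ and the uniqueness.
\end{proof}

\begin{coro}\label{equiv}
The functor $\Pi$ is an equivalence from the category of $(\phi,\Gamma)$-modules to that of finitely generated cuspidal representations of $P$.
\end{coro}

\begin{proof}
Combine lemma \ref{exact}, proposition \ref{resol}, corollary \ref{ff} and theorem \ref{artin}.
\end{proof}

\Subsection{Families}\label{families}

In this paragraph, $A$ is finitely generated over an artinian ring. Let $\widehat R$ be the $Y$-adic completion of $R$ and let $\Et=\widehat R[1/Y]$. The $\Lambda$-module $\widehat R$ is flat and has $\Lambda$ as a direct summand. So $\Et$ is faithfully flat over $\EE$, and $\Et\otimes_\EE D$ induces on $D$ its own topology.

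The ring $\Et$ is noetherian, because modulo a finitely generated nilpotent ideal it is a finite product of affinoid algebras over complete valued fields. We recall that a finitely generated module over a complete noetherian Tate ring is complete for its natural topology, and that its submodules are closed and carry their natural topology (\S2 of \cite{Hub}). Over $\EE$ as over $\Et$, a family close enough to a finite generating family is again a generating family.

\begin{lemm}\label{approx}
Let $V$ be a finitely generated module over $\EE$ or $\Et$, with a semilinear map $\phi$. Let $w\in V^r$ and let $g$ be a matrix such that $w=g\phi(w)$. If $g_0$ is close enough to $g$ and $w_1$ is close enough to $w$, then $(g_0\phi)^n(w_1)$ converges to a limit $w_0$ independent of $w_1$. We have $w_0=g_0\phi(w_0)$, and $w_0\to w$ as $g_0\to g$.
\end{lemm}

\begin{proof}
Let $V_0$ be the span over $\Lambda$, or over $\widehat R$, of a finite generating set, and let $U_m=(Y^mV_0)^r$. There is a constant $c$ such that $g_0\phi(U_m)\subset U_{pm-c}$ for all $m$ and all $g_0$ near $g$. If $m>c$ and $(g_0-g)\phi(w)\in U_m$, then $g_0\phi$ is a contraction of the complete space $w+U_m$.
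\end{proof}

For projective modules, results like the following one can be found in \S2.6 of \cite{EG}.

\begin{prop}\label{descent}
If $V$ is a finitely generated $\Et$-module with a bijective semilinear map $\phi$, then $V\simeq\Et\otimes_\EE D$ for some $\phi$-module $D$.
\end{prop}

\begin{proof}
Let $v$ be a column of generators. Then $\phi(v)$ also generates $V$, so $v=b\phi(v)$ and $\phi(v)=cv$ for some matrices $b$ and $c$. The column $w=(v,0)$ satisfies $w=g\phi(w)$ with
\[ g=\smat{0&1\\1&0}\smat{1&-c\\0&1}\smat{1&0\\b&1}. \]
Approximate $b$ and $c$ by matrices over $R[1/Y]$, use lemma \ref{approx}, and apply a large power of $\phi$. We get a generating column $w_0$ such that $w_0=g_0\phi(w_0)$, with $g_0$ invertible over $\EE$. In other words, we get a free $\phi$-module $D_1$ and a $\phi$-equivariant surjection $\Et\otimes D_1\to V$.

Its kernel $C$ is finitely generated, and $\phi$ is bijective on $C$. So a column $x$ of generators of $C$ satisfies $x=h\phi(x)$ for some matrix $h$. For $k\gg0$, we can approximate $h$ by a matrix $h_0$ over $\Lambda_k[1/Y]$ and $x$ by a column with entries in $\phi^{-k}(D_1)$. The subspaces $C$ and $\phi^{-k}(D_1)$ are closed, and $h_0\phi$ preserves the columns with entries in either of them. The limit $x_0$ given by lemma \ref{approx} therefore has its entries in both, and it generates $C$.

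It follows that $C$ is generated by $\phi^k(x_0)$, and so by $D_2=C\cap D_1$. By faithful flatness, $\phi^*D_2\to D_2$ is bijective. We take $D=D_1/D_2$.
\end{proof}

\begin{theo}\label{family}
A representation $\pi$ of $P$ is isomorphic to $\Pi(D)$ for some $(\phi,\Gamma)$-module $D$ if and only if it is cuspidal, $H^1(N_0,\pi)=0$, and $\pi^{N_0}$ lies in a finitely generated $R$-submodule of $\pi$.
\end{theo}

\begin{proof}
Note that $H^1(N_0,\pi)=\pi/X\pi$. The conditions are necessary by lemma \ref{exact} and \eqref{bounds}. Assume that they hold.

Let $V=\Hom_R(R[1/Y],\pi)$. Evaluation at $1$ maps $V$ onto $\pi$, because $Y$ is surjective on $\pi$. Let $V^0$ be the kernel. It is $Y$-adically complete and $V=V^0[1/Y]$, so $V$ is an $\Et$-module. The map $\phi$ acts bijectively on $V$ and on $V^0$.

The module $Y^{-1}V^0/V^0=\pi[Y]$ lies in $\phi^m(\pi^{N_0})$ for $m\gg0$. So there are $v_1,\dots,v_r\in V$ such that $V^0\subset\sum_iRv_i+YV^0$. By successive approximation, $V^0\subset\sum_i\widehat Rv_i\subset Y^{-c}V^0$ for some $c$. Thus $V$ is finitely generated and the $Y^nV^0$ define its natural topology. By proposition \ref{descent}, we can write $V=\Et\otimes D$.

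Since $\pi$ is cuspidal, $V^0/JV^0=\Tor_1^R(A,\pi)=0$. Hence $\phi^n(x)\to0$ for all $x\in V^0$. Conversely, if $\phi^n(x)\to0$, then $x\in\phi^{-n}(V^0)=V^0$ for $n\gg0$. So $D_\infty\cap V^0=\Dpp$. As $D_\infty$ is dense in $V$, we get $\Pi(D)\simeq V/V^0=\pi$ as $S$-modules, and we conclude by corollary \ref{ff}.
\end{proof}

\begin{rema}
Corollary \ref{equiv} fails for $A=E[t]$. Let $\pi=\Pi(E\dpar{X})\otimes_EE[t^{\pm1}]$, with $\phi$ acting by $\phi\otimes t^{-1}$. This representation is cuspidal. It is generated over $A[P]$ by $\theta=X^{-1}\otimes1$, because $X^{p-1}\phi(\theta)=t^{-1}\theta$. But the last condition of theorem \ref{family} does not hold, since the powers of $t^{-1}$ occurring in $\pi^{N_0}$ are unbounded.
\end{rema}

\Subsection{Irreducible representations of $\B$}\label{irreducible}

Let $E$ be a field of characteristic $p$. If $D$ is an irreducible $(\phi,\Gamma)$-module over $E\dpar{X}$, then $\Pi(D)/\Pi(D)^N$ is irreducible and infinite dimensional, by lemma \ref{sub}.

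\begin{theo}\label{irred}
Let $\pi$ be an irreducible smooth $E$-linear representation of $\B$. The image $E'$ of $E[Z]$ in $\End(\pi)$ is a finite extension of $E$. Either $\pi$ is finite dimensional, or $\pi|_P\simeq\Pi(D)/\Pi(D)^N$ for a unique irreducible $(\phi,\Gamma)$-module $D$ over $E'\dpar{X}$.
\end{theo}

\begin{proof}
If $N$ acts trivially, then $\pi$ is finite dimensional by the Nullstellensatz. Otherwise $\pi^N=0$ and $\pi_N=0$. Let $z$ be the action of $p\in Z$. The group $\Zp^\times\subset Z$ acts through a finite quotient, and $\End_\B(\pi)$ is a division ring. So for the first claim, it is enough to show that $z$ is algebraic over $E$.

Suppose that it is not, so that $\pi$ is an $E(z)$-vector space. Write $S_A$ for the ring $S$ with coefficients in $A$. The module $\pi$ is finitely generated over $S_{E[z^{\pm1}]}$, hence also over $S_{E(z)}$. Proposition \ref{surj} gives a $\phi$-module $D\neq0$ over $E(z)\dpar{X}$ and a surjection $\Pi(D)\to\pi$ whose kernel is killed by $X$. Since $X\Pi(D)=\Pi(D)$, lifts of generators of $\pi$ generate $\Pi(D)$ over $S_{E[z^{\pm1}]}$.

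By lemma \ref{approx}, $D$ has a basis $e$ such that $e=g\phi(e)$, where the entries of $g$ are Laurent polynomials in $X$. Our finitely many generators of $\Pi(D)$ are represented by vectors whose coordinates are Laurent polynomials in some $X_k$. Choose a ring $A=E[z^{\pm1},1/q(z)]$ which contains the coefficients of all these polynomials and the inverse of the lowest nonzero coefficient of $\det g$.

Then $D_A=A\dpar{X}e$ is a $\phi$-module over $A\dpar{X}$. The map $\Pi(D_A)\to\Pi(D)$ is surjective by the choice of $A$. It is injective because $D$ induces on $D_A$ its own topology. So every nonzero $x\in A$ is invertible on $\Pi(D_A)$. But $A$ is not a field, and if $x$ is not a unit, then $\Pi(D_A)/x=\Pi(D_A/x)\neq0$. This is a contradiction.

We can now see $\pi$ as an irreducible $E'$-linear representation of $P$. By theorem \ref{artin}, it is the quotient of $\Pi(D)=J\otimes_R\pi$ by a subspace of $\Pi(D)^N$, which is all of $\Pi(D)^N$ since $\pi^N=0$. If $D'$ is a sub-$(\phi,\Gamma)$-module of $D$, then the image of $\Pi(D')$ in $\pi$ is $0$ or $\pi$. So $J$ kills $\Pi(D')$ or $\Pi(D/D')$, which forces $D'=0$ or $D'=D$. Finally, $D$ is determined by $J\otimes_R\pi$.
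\end{proof}

\section{Presentations with one relation}

In this chapter, we prove theorem A and recover Berger's relation. We then show that there is no such presentation over other $p$-adic fields. In the first two paragraphs, $A$ is local and artinian, with maximal ideal $\mm$ and residue field $E$.

\Subsection{Generating eigenvectors}\label{eigen}

The fixed field of $\gamma$ in $E\dpar{X}$ is $E$. Indeed, if $\gamma$ fixed a nonconstant series, then it would fix a subfield of finite index, and it would have finite order. Therefore, if $\gamma$ acts semilinearly on an $n$-dimensional $E\dpar{X}$-vector space, then its fixed vectors have dimension at most $n$ over $E$.

\begin{lemm}\label{hone}
If $\pi$ is a representation of $P$ of finite length, then $H^1(\Gamma,\pi)$ has finite length over $A$.
\end{lemm}

\begin{proof}
Finite dimensional representations of $\Gamma$ have finite dimensional cohomology groups. By theorem \ref{artin} and d\'evissage, we may assume that $A=E$ and $\pi=\Pi(D)$.

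Let $t\in\Lambda$ be nonzero and equal to the trace under $\Delta$ of an element of $\Lambda$. It kills the Tate cohomology of $\Delta$ with values in $L$ or in $D_\infty$. So that of $D_\infty$ is zero. Since $\phi^k(L)\subset tL$ for $k\gg0$, that of $\Dpp=\varinjlim_\phi L$ is zero too, and hence so is that of $\pi$. It follows that $H^1(\Gamma,\pi)=\pi^\Delta/(\gamma-1)$, and that this space is a quotient of $\pi/(\gamma-1)$ by means of the trace.

The dual of $(D/D^{++})/(\gamma-1)$ embeds in the fixed vectors of $\gamma$ in the continuous dual of $D$, which is an $E\dpar{X}$-vector space of dimension $\dim D$. Passing to the direct limit along $\phi$, we find that $\pi/(\gamma-1)$ has dimension at most $\dim D$.
\end{proof}

\begin{lemm}\label{hzero}
If $\pi$ is an irreducible representation of $P$ of infinite dimension over $E$, then $\pi^\Gamma$ is infinite dimensional.
\end{lemm}

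\begin{proof}
Write $\pi=\Pi(D)/\Pi(D)^N$. The space $D^\Delta$ is a nonzero vector space over $E\dpar{X}^\Delta$, so its image in $D/D^{++}$ is infinite dimensional. Hence $\pi^\Delta\neq0$, and $\pi^\Gamma\neq0$ because $\Gamma/\Delta$ is a pro-$p$-group. The space $\pi^\Gamma$ is stable under $\phi$. If it were finite dimensional, then it would lie in $\pi^N=0$ by remark \ref{killed}.
\end{proof}

\begin{prop}\label{generator}
If $D$ is a $(\phi,\Gamma)$-module and $\sigma$ is a smooth character of $K/N_0$, then $\Pi(D)$ is generated by one vector on which $K$ acts by $\sigma$.
\end{prop}

\begin{proof}
Extending $\sigma$ to $P/N$ and twisting $D$, we may assume that $\sigma=1$. Let $\pi_1\oplus\cdots\oplus\pi_m$ be the largest semisimple quotient of $\Pi(D)$, with each $\pi_i$ irreducible. Since $\Pi(D)$ has finite length, a vector generates it as soon as it generates this quotient.

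Each $\pi_i$ satisfies $\pi_i=J\pi_i$, so it is infinite dimensional. The space $\Hom_P(\pi_j,\pi_i)$ embeds in $\Hom_P(J\otimes\pi_j,J\otimes\pi_i)$. The latter is a space of morphisms of $(\phi,\Gamma)$-modules over $E\dpar{X}$, so it is finite dimensional.

By lemma \ref{hone}, the image $U$ of $\Pi(D)^\Gamma$ in $\bigoplus_i\pi_i^\Gamma$ has finite codimension. By lemma \ref{hzero}, each $U\cap\pi_i$ is infinite dimensional. We can thus choose successively $\theta_i\in U\cap\pi_i$ such that
\[ \theta_i\notin\sum_{j<i}\Hom_P(\pi_j,\pi_i)\cdot\theta_j. \]
If $\sum_i\theta_i$ did not generate $\bigoplus_i\pi_i$, then it would be killed by a nonzero map $(u_j)_j$ to an irreducible representation. For the largest $i$ such that $u_i\neq0$, we would get $\theta_i=-\sum_{j<i}u_i^{-1}u_j(\theta_j)$, which we have excluded.

Any lift $\theta\in\Pi(D)^\Gamma$ of $\sum_i\theta_i$ therefore generates $\Pi(D)$. For $k\gg0$, the generator $\phi^{-k}(\theta)$ is fixed by $N_0$ as well as by $\Gamma$.
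\end{proof}

\Subsection{The relation}\label{relation}

Assume first that $A=E$ and that $\dim D=n\geq1$. The ring $R$ is then a valuation ring with maximal ideal $J$ and fraction field $R[1/X]$, and $S/JS=E[\phi^{\pm1}]$ is a domain. Fix $c$ such that $M\subset X^{1-c}L$.

\begin{lemm}\label{span}
If $U$ is a proper $R[1/X]$-subspace of $D_\infty$, then $U+\Dpp$ does not contain $X^{-c}L$.
\end{lemm}

\begin{proof}
Choose a nonzero linear form $\ell$ vanishing on $U$, scaled so that $\ell(RL)=R$. By \eqref{bounds}, we have $\ell(U+\Dpp)\subset X^{1-c}R$.
\end{proof}

\begin{prop}\label{minpol}
Let $\theta$ be a generator of the $S$-module $\Pi(D)$ such that $X\theta=0$, and let $e\in D_\infty$ be a lift of $\theta$. Then $e,\phi(e),\dots,\phi^{n-1}(e)$ is a basis of $D_\infty$. Let $Q=q_0+q_1\phi+\cdots+q_n\phi^n$ be such that $Qe=0$, scaled so that the $q_i$ lie in $R$ but not all in $J$. The annihilator of $\theta$ in $S$ is $SX+SQ$.
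\end{prop}

\begin{proof}
By lemma \ref{span}, $Se$ spans $D_\infty$ over $R[1/X]$. Let $m$ be minimal such that $e,\dots,\phi^m(e)$ are linearly dependent. The span of $e,\dots,\phi^{m-1}(e)$ is stable under $\phi$, hence under $\phi^{-1}$ for reasons of dimension. So $m=n$.

The $R$-module $SXe$ also spans $D_\infty$, so it contains a small lattice. Being stable under $\phi^{-1}$, it contains $\Dpp$. Since $X\theta=0$, we get $SXe=\Dpp$. The annihilator of $\theta$ is thus the sum of $SX$ and of the annihilator of $e$.

Let $Q'\in S$ be nonzero and such that $Q'e=0$. Euclidean division in $R[1/X][\phi^{\pm1}]$ shows that $Q'$ is a left multiple of $Q$ in that ring. We can write $Q'=X^sQ''Q$ with $s\in\ZZ[1/p]$ and $Q''\in S\setminus JS$. Since $S/JS$ is a domain, $Q''Q\notin JS$. Hence $s\geq0$ and $Q'\in SQ$.
\end{proof}

\begin{prop}\label{optimal}
The kernel of a surjection $\ind_K^P\sigma\to\Pi(D)$ is never generated by functions each supported in $n$ consecutive levels.
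\end{prop}

\begin{proof}
Suppose that it is, and let $\theta$ be the image of $\mathbf{1}_\sigma$. Since $\Pi(D)_N=0$, one of the generators has a nonzero image in $(\ind_K^P\sigma)_N=E[\phi^{\pm1}]$. After a translation, we get $Q=q_0+\cdots+q_{n-1}\phi^{n-1}\in S\setminus JS$ such that $Q\theta=0$.

For $k\geq n$, let $U_k=\sum_{|i|\leq k}R\phi^i(\theta)$. The relations $\phi^jQ\theta=0$, for $-k\leq j\leq k-n+1$, give $2k+2-n$ independent relations between the $2k+1$ generators of $U_k/JU_k$. By Nakayama's lemma, $U_k$ is generated over $R$ by $n-1$ elements. For $k\gg0$, it contains the image of $X^{-c}L$. This contradicts lemma \ref{span}.
\end{proof}

To pass from $E$ to $A$, we adapt the usual proof that holonomic modules over a Weyl algebra are cyclic.

\begin{lemm}\label{cyclic}
Let $0\to\Pi(D')\to\pi\to\pi''\to0$ be an exact sequence of $E$-linear representations of $P$, where $D'$ is a $(\phi,\Gamma)$-module. If $\pi''$ is generated by one vector, then so is $\pi$.
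\end{lemm}

\begin{proof}
A vector generates $\pi$ as soon as it does so modulo the radical of $\Pi(D')$. The quotient of $\Pi(D')$ by its radical is a finite sum of irreducible representations on which $X$ is surjective. By induction, it is enough to treat an extension $\pi$ of $\pi''$ by one such representation $\pi'$.

Let $u\in\pi$ lift a generator of $\pi''$. If $u$ does not generate $\pi$, then $\pi=E[P]u\oplus\pi'$. Choose $j$ such that $X^ju=0$ and $x\in\pi'$ such that $X^jx\neq0$. The representation generated by $u+x$ contains $X^jx$, hence $\pi'$, hence $u$.
\end{proof}

\begin{theo}\label{onerel}
Let $A$ be local and artinian, let $D$ be a $(\phi,\Gamma)$-module and let $\sigma$ be a smooth character of $K/N_0$. There exists $f\in\ind_K^P\sigma$ such that $\Pi(D)\simeq(\ind_K^P\sigma)/A[P]f$. If $A$ is a field and $\dim D=n\geq1$, then $f$ can be chosen with support in $n+1$ consecutive levels, and not in fewer.
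\end{theo}

\begin{proof}
We may assume that $D\neq0$. Proposition \ref{generator} gives a surjection $\ind_K^P\sigma\to\Pi(D)$. Let $C$ be its kernel. If $A=E$, then $C$ is generated by $f=Q\mathbf{1}_\sigma$ by proposition \ref{minpol}, and proposition \ref{optimal} gives the lower bound.

In general, $\ind_K^P\sigma$ is free over $A$ and the functor $\Pi$ is exact and $A$-linear. So there is an exact sequence
\[ 0\to\Pi(\Tor_1^A(E,D))\to C/\mm C\to\ind_K^P(\sigma\bmod\mm)\to\Pi(D/\mm D)\to0. \]
The kernel of the last map is generated by one vector, by the case of a field. The same is then true of $C/\mm C$ by lemma \ref{cyclic}, and of $C$ because $\mm$ is nilpotent.
\end{proof}

Let us check that proposition \ref{minpol} gives back theorem B of \cite{Ber}. Let $E$ be finite and let $W=\ind(\omega_n^h)\otimes\chi$ be as in that theorem, with $\chi=\omega^s\mu_\lambda$. By \S2.2 of \cite{Ber} and duality, $D=\dfont(W^*(1))$ is spanned by the iterates under $\phi$ of a vector $e_0^*$ such that
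\[ \phi^n(e_0^*)=(-1)^{n-1}\lambda^{-n}X^{h(p-1)}e_0^*\quad\text{and}\quad g(e_0^*)\in\omega^{1-s}(g)(1+X\Lambda)e_0^*\ \text{ for }g\in\Gamma. \]
Let $e=X^{-1}e_0^*$ and $m=p^n-1-h(p-1)>0$. We have $Xe\in\Dpp$ and $e=(-1)^{n-1}\lambda^nX^m\phi^n(e)$. The image of $e$ therefore generates $\Pi(D)$, and $\smat{1&b\\0&d}\in K$ acts on it by $\chi(d)$. Up to a translation and a scalar, the relation is
\[ f=(-\lambda^{-1})^n\phi^{-n}\mathbf{1}_\sigma+X_n^m\mathbf{1}_\sigma. \]
Berger's relation has $\sum_{j=0}^{p^n-1}\binom{j}{h(p-1)}(1+X_n)^{-j}$ in place of $X_n^m$. By lemma 1.1.2 of \cite{Ber}, this sum is $uX_n^m$ with $u\in1+X_n\Lambda_n$. Since $u$ fixes $\phi^{-n}\mathbf{1}_\sigma$, Berger's relation is $uf$.

\Subsection{Other $p$-adic fields}\label{other}

Let $F$ be an extension of $\Qp$ of degree $d\geq2$ and let $E$ be a finite field of characteristic $p$. We define $N$, $N_0$, $\Gamma$, $K$, $t_u$, $\phi=t_p$, $R$ and $S$ for $P_F$ as we did for $P$. Now $\Lambda=E\dcroc{\OO_F}$ is a regular local ring of dimension $d$, free of rank $p^d$ over $\phi(\Lambda)$. A representation is \emph{finitely presented} if it is the cokernel of a map between compact inductions of finite dimensional representations of $K$.

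We use theorem 1.1 of Hu, Morra and Schraen \cite{HMS}: every nonzero ideal of $\Lambda$ which is stable under $\Gamma$ is open. It implies that a finitely generated $\Lambda$-module of rank $0$ with a semilinear action of $\Gamma$ is finite dimensional over $E$.

\begin{theo}\label{otherF}
If $\pi$ is an infinite dimensional, finitely presented, irreducible representation of $P_F$, then $\pi\simeq C_c^\infty(F,E)\otimes\rho$ for an irreducible representation $\rho$ of $F^\times$.
\end{theo}

\begin{proof}
The group $P'=N\phi^\ZZ\Gamma$ is normal and of finite index in $P_F$. So $\pi$ has finite length over $P'$, and it is finitely presented over $S$. Let $S^+=\Lambda[\phi]$, so that $S=\bigcup_k\phi^{-k}S^+$.

We first choose a convenient presentation. Take finitely many generators $v_j$ spanning a $K$-stable subspace. Their relations are generated by finitely many relations with coefficients in $S^+$, of degree at most $k$ say. Let $\tau=\sum_j\sum_{i=0}^k\Lambda\phi^i(v_j)\subset\pi$. Let $\tau_1$ be the kernel of $\tau\oplus\phi^*\tau\to\pi$, where $\tau\oplus\phi^*\tau$ is the part of degree at most $1$ of $S^+\otimes_\Lambda\tau$. The projection $\tau_1\to\phi^*\tau$ is injective. Looking at terms of highest degree, we get an exact sequence
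\[ 0\to S^+\otimes_\Lambda\tau_1\to S^+\otimes_\Lambda\tau\to M\to0, \]
which defines an $S^+$-module $M$ with an action of $\Gamma$. This module is generated by the $v_j$, and the chosen relations hold in it. Hence $\pi=S\otimes_{S^+}M=\varinjlim_\phi M$.

Next, we show that $M^{N_0}$ is finite dimensional. The Hecke operator $U=\sum_{b\in\OO_F/p}[b]\phi$ acts on the cohomology of $N_0$, as $\phi$ followed by corestriction. By Shapiro's lemma, $H^i(N_0,S^+\otimes\tau)=E[U]\otimes_EH^i(N_0,\tau)$, and likewise for $\tau_1$. The exact sequence then shows that $M^{N_0}$ is finitely generated over $E[U]$.

Suppose that $M^{N_0}$ is infinite dimensional. Multiplying it by a suitable polynomial in $U$, we get a nonzero $\Gamma$-stable submodule without $E[U]$-torsion. Choose in it an irreducible representation $\eta$ of $\Gamma$. The image of $E[\Gamma]$ in $\End(\eta)$ is a field $E'$, over which $\eta$ has dimension $1$. The kernel of $E[U]\otimes\eta\to M^{N_0}$ is thus an ideal of $E'[U]$ of infinite codimension, so it is zero. The map $S^+\otimes_\Lambda\eta\to M$ is then injective, because it is injective on $N_0$-invariants. Hence $\ind_K^{P'}\eta$ embeds in $\pi$. This is impossible, since its quotient $E[\phi^{\pm1}]\otimes\eta$ has infinite length.

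The dual $C$ of $M$ is therefore a finitely generated $\Lambda$-module. The linearization $\phi^*M\to M$ has a finite dimensional cokernel, so the dual map $C\to\phi^*C$ has a finite dimensional kernel. Its cokernel then has rank $0$, and it is finite dimensional by \cite{HMS}. For the same reason, the map from $C$ to its reflexive hull $C'$ has finite dimensional kernel and cokernel. The induced map $C'\to\phi^*C'$ is a map of reflexive modules which is bijective away from the closed point. Since $d\geq2$, it is bijective.

Let $M'$ be the continuous dual of $C'$. It is an $S^+$-module such that $\phi^*M'\to M'$ is bijective, and we have an $S^+$-linear map $M'\to M$ with finite dimensional kernel and cokernel. We have $M'\neq0$ because $\pi$ is infinite dimensional. The kernel $M''$ is zero, because $\phi^*M''$ embeds in $M''$ and has dimension $p^d\dim M''$. Since $\phi$ is injective on $M'$, the module $M'$ embeds in $\pi$. Finally, $U$ is bijective on the nonzero finite dimensional space $(M')^{N_0}$, by Shapiro's lemma.

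We conclude as in the theory of ordinary parts \cite{Ord}. Let $V\neq0$ be the sum of the finite dimensional $U$-stable subspaces of $\pi^{N_0}$ on which $U$ is bijective. The operators $U_u=\sum_{b\in\OO_F/u}[b]t_u$ define an action of the monoid $\OO_F\setminus\{0\}$ on $V$. Every $u$ divides a power of $p$, so this extends to a smooth and locally finite action of $F^\times$. Let $\rho\subset V$ be an irreducible subrepresentation. The formula
\[ \mathbf{1}_{b+u\OO_F}\otimes x\mapsto[b]\,t_u\,U_u^{-1}(x) \]
defines a nonzero, hence surjective, $P_F$-equivariant map $C_c^\infty(F,E)\otimes\rho\to\pi$. If its kernel were nonzero, then for some $k$ it would contain a nonzero function supported in $p^{-k}\OO_F$ and fixed by this pro-$p$-group. Such a function is $\mathbf{1}_{p^{-k}\OO_F}\otimes x$ with $x\neq0$, and its image is not zero. The map is therefore an isomorphism.
\end{proof}

\section*{List of notations}

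\begin{itemize}
\item[Introduction:] $\B$; $\gal$; $\Omega(W)$; $P$; $Z$; $N$; $K$; $N_0$; $A$; $\dfont(W)$; $P_F$;
\item[\S\ref{twisted}:] $[b]$; $t_u$; $\phi$; $\Gamma$; $\Delta$; $\gamma$; $X_k$; $\Lambda$; $\EE$; $R$; $S$; $J$; $Y$; torsion; cuspidal; level; $\mathbf{1}_\sigma$;
\item[\S\ref{constr}:] small and large lattices; $D_\infty$; $\Dpp$; $D^{++}$; $\Pi(D)$;
\item[\S\ref{morph}:] $\Gamma^\circ$; $T$; $H^i(D)$;
\item[\S\ref{families}:] $\widehat R$; $\Et$.
\end{itemize}

\end{document}
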